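\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\lc}{lc}

\newtheorem{letterteo}{Theorem}
\renewcommand{\theletterteo}{\Alph{letterteo}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{oss*}{Remark}

\title{Functional identities on curves over finite fields\\ by Euclidean division}
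\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ferraro describes the special functions of a rank one Drinfeld module, on a curve of any genus, as quotients of explicit rational functions by a Pellarin zeta function. It extends identities of Pellarin and Green--Papanikolas.

We give a short proof of this theorem, including the constant, the divisor and the field of definition. A residue on the curve and a sum over the period lattice both turn out to be the constant term of the quotient in one Euclidean division of twisted polynomials, and the theorem follows from their equality.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Over the ring $\F_q[\theta]$, the role of the complex exponential is played by the exponential $\exp_C$ of the Carlitz module, an entire $\F_q$-linear function with kernel $\tilde\pi\F_q[\theta]$.

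\medskip\noindent
\textbf{Two power series.} The special function of Anderson and Thakur \cite{AT90} and the $L$-value of Pellarin \cite{Pel12} are
\[\omega=\sum_{n\geq0}\exp_C\left(\frac{\tilde\pi}{\theta^{n+1}}\right)t^n,\qquad L=\sum_{a\in\F_q[t]\text{ monic}}\frac{a(t)}{a(\theta)}.\]
At roots of unity, they specialize to analogues of Gauss sums and of Dirichlet $L$-values.

\medskip\noindent
\textbf{Pellarin's identity.} By \cite[Thm.~1]{Pel12}, we have $(\theta-t)L\omega=\tilde\pi$. One can read this as a statement about the quotient $\tilde\pi/((\theta-t)L)$: its Taylor coefficients, which are residues, are division values of the exponential. We prove the identity in this form on an arbitrary curve.

\subsection{Curves of arbitrary genus}\label{setting}

Let $X/\F_q$ be a smooth, projective, geometrically irreducible curve of genus $g$, and let $\infty\in X(\F_q)$. Write $A$ for the ring of functions regular away from $\infty$, $\Omega$ for its module of differentials, $K$ for its fraction field, $K_\infty$ for the completion at $\infty$, $\C$ for a completed algebraic closure of $K_\infty$, and $H\subseteq K_\infty$ for the Hilbert class field. Choose a uniformizer $u\in K$ at $\infty$. The sign of a nonzero rational function on $X_{\C}$ is the leading coefficient of its expansion in this parameter. The inclusion $A\subseteq\C$ defines a point $\Xi\in X(\C)$, and the superscript $(1)$ denotes the Frobenius twist.

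Let $\phi$ be a normalized Drinfeld module of rank $1$, with Drinfeld divisor $V$ (see Section \ref{notation}) and period lattice $\Lambda=\rho I$, where $\rho\in\C^\times$ and $I$ is a nonzero ideal of $A$. In the Tate algebra $\T:=\C\hat\otimes A$, the special functions and the Pellarin zeta function are
\[\Sf(\phi):=\{w\in\T\mid\phi_a(w)=(1\otimes a)w\text{ for all }a\in A\},\qquad\zeta_I:=\sum_{y\in I\setminus\{0\}}y^{-1}\otimes y.\]
Choose an ideal $J$ with $J\Omega\cong A$. We also regard $I$ and $J$ as effective divisors, of degrees $d_I$ and $d_J$. The following is the main theorem of \cite{Fer22} (Thm.~A there, in the precise form of Thm.~7.27). In genus $1$, with $I=A$, it goes back to Green and Papanikolas \cite[Thm.~7.1]{GP18}.

\begin{letterteo}[Corollary \ref{h}, Theorem \ref{main}, Proposition \ref{labels}]\label{A}\leavevmode
\begin{enumerate}
\item[(i)] There is exactly one effective divisor $V_*$ of degree $g$ on $X_{\C}$ for which
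\[V_*^{(1)}+V-J-\Xi-(2g-d_J-1)\infty\]
is principal. The function $h$ of sign $1$ with this divisor belongs to $H(X)^\times$.
\item[(ii)] We have
\[\Sf(\phi)=\frac{(\rho\otimes1)h}{\zeta_I}\,(\F_q\otimes IJ).\]
\item[(iii)] The divisor $V_*$ is $H$-rational and satisfies $V_*-V_*^{(1)}\sim\infty-\Xi$. The reductions of $V$ and $V_*$ to the residue field of $K_\infty$ satisfy
\[\red(V)\sim I+J+(g-d_I-d_J)\infty,\qquad\red(V_*)\sim(g+d_I)\infty-I.\]
\end{enumerate}
\end{letterteo}

\begin{oss*}
Part (iii) says that $V$ and $V_*$ are the divisors called $V_{\bar I+\bar J}$ and $V_{\bar I,*}$ in \cite{Fer22}. It plays no role in the proof of (i) and (ii).
\end{oss*}

\noindent
\textbf{Earlier proofs.} The proof in \cite{Fer22}, reviewed in \cite{Pel26}, puts a topology on the symmetric powers and the Jacobian of $X$ and follows the divisors of the partial sums of $\zeta_I$ to their limit. It finds the constant $\rho$ through growth estimates and the adjoint exponential, and the class of the lattice through a theorem of Gazda and Maurischat \cite[Thm.~3.11]{GM21}. Ferraro later constructed a universal special function by Pontryagin duality and proved, in every rank, that its product with the zeta function is a rational differential \cite[Thm.~7.3]{Fer25}. That result does not give the divisor.

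The closest work is by Hu, Yau and Yu, who identify this differential in rank $1$, for $\infty$ of any degree: see \cite[Thms.~8.8 and 8.11]{HYY26a} for free lattices and \cite[Thm.~C]{HYY26b} in general. They build an Anderson generating differential from a Szeg\H{o} kernel and continue it meromorphically to $\Xi$. They then evaluate its product with the zeta function by traces over torsion points, and recognize the product from bounds on its divisor and from its residue at $\Xi$.

\medskip\noindent
\textbf{The present proof.} We take $h$ from Riemann--Roch and check a single formula. Let $f$ be the shtuka function and $\nu$ a suitable generator of $J\Omega$. For $x=b/a\in K$, divide $\tau\phi_b$ by $\phi_a$ and let $Q_0$ be the constant term of the quotient. Two short computations give
\begin{equation}\label{key}
\Res_\infty\big((1\otimes x)fh\nu\big)\;=\;Q_0\;=\;\sum_{\lambda\in\Lambda\setminus\{0\}}\frac{\exp(\lambda x)^q}{\lambda}.
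\end{equation}
After division by $\zeta_I$ in the field $\C\hat\otimes K$, this says that the residues of $(\rho\otimes1)h/\zeta_I$ are division values of the exponential, and (ii) follows.

In particular, no special function has to be constructed beforehand, and no analytic function has to be proved rational, continued to $\Xi$, or examined for zeros and poles. Pontryagin duality is not used. Drinfeld's vanishing lemma for $V$ and the Gazda--Maurischat isomorphism $\Sf(\phi)\cong IJ$ are consequences of the argument.

Several ideas are borrowed. The description of special functions by residues and division values comes from \cite{GM21,Fer25}. Lattice sums like the one in \eqref{key} are expressed in terms of $\phi$ in \cite[Thm.~7.18]{Fer25}. Their regrouping over torsion points, equation \eqref{trace} below, is the trace formula of \cite{HYY26a,HYY26b}; compare \cite[\S8]{AT15} for the Carlitz module. Up to sign, $h\nu$ is the Cauchy differential of \cite{HYY26b}, and $fh\nu$ is the twist of the differential in Anderson's formula for the logarithm \cite[\S0.3]{Tha93}. Residues in the variable $\tau$ are used to pair Anderson motives in \cite{GM25}. What we add is the direct comparison \eqref{key} through one division, and the deduction of the whole theorem from it.

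Section \ref{notation} lists the classical facts we use and proves three elementary lemmas. Section \ref{division} proves \eqref{key} and part (i), Section \ref{special} proves part (ii), and Section \ref{reduction} proves part (iii).

\section{Notation and basic tools}\label{notation}

We keep the notation of Subsection \ref{setting}, with any $g\geq0$, and add the following.
\begin{itemize}
\item[-] Tensor products are over $\F_q$. We write $c$ for $c\otimes1$ when $c\in\C$, and $\ul x$ for $1\otimes x$ when $x\in K$.
\item[-] We set $\KK:=\C\hat\otimes K\supseteq\T$. Given an $\F_q$-basis $(y_i)$ of $K$, its elements are the sums $\sum_ic_i\ul{y_i}$ with $c_i\to0$. It is a Banach algebra for the norm $\max_i|c_i|$, which does not depend on the basis.
\item[-] The twist $s\mapsto s^{(1)}$ is the automorphism of $\KK$ raising each $c_i$ to the power $q$. An element $\psi=\sum_k\psi_k\tau^k$ of the twisted polynomial ring $\C[\tau]$ acts on $\KK$ by $\psi(s)=\sum_k\psi_ks^{(k)}$.
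\item[-] We fix a generator $\nu$ of $J\Omega$, scaled so that $\nu/du$ has sign $1$. Thus $\Omega=\{\ul x\nu\mid x\in J^{-1}\}$ and $\Div(\nu)=J+(2g-2-d_J)\infty$.
\end{itemize}

Besides Riemann--Roch and the residue theorem, the proof of (i) and (ii) uses only the two classical constructions which attach $\Lambda$ and $V$ to $\phi$. Recall that, for $a\in A\setminus\{0\}$, the polynomial $\phi_a\in\C[\tau]$ has degree $\deg a=\dim_{\F_q}A/aA$, constant term $a$ and leading coefficient $\sgn(a)$.

\medskip\noindent
\textbf{The exponential} \cite[Ch.~4]{Gos96}. The entire $\F_q$-linear function $\exp(z)=z\prod_{\lambda\in\Lambda\setminus\{0\}}(1-z/\lambda)$ has kernel $\Lambda$ and satisfies $\exp(az)=\phi_a(\exp z)$. It is bounded on $\rho K$, because $K_\infty/I$ is compact. Its logarithmic derivative is
\begin{equation}\label{cot}
\frac1{\exp(z)}=\sum_{\lambda\in\Lambda}\frac1{z+\lambda}\qquad(z\notin\Lambda).
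\end{equation}

\noindent
\textbf{The shtuka function} (\cite[\S0.3]{Tha93}, \cite[\S\S6.2, 7.4, 7.11]{Gos96}). By a theorem of Hayes, $\phi$ is defined over $H$. It corresponds to an effective divisor $V$ of degree $g$ on $X_H$ and a function $f\in H(X)$ of sign $1$ such that
\[\Div(f)=V^{(1)}-V+\Xi-\infty\qquad\text{and}\qquad[\phi_a]=\ul a\quad\text{for all }a\in A.\]
Here $[\psi]:=\sum_k\psi_kf_k$, with $f_0:=1$ and $f_k:=ff^{(1)}\cdots f^{(k-1)}$.

\medskip
The divisors of the twists of $f$ telescope:
\begin{equation}\label{divfk}
\Div(f_k)=V^{(k)}-V+\sum_{i=0}^{k-1}\Xi^{(i)}-k\infty.
\end{equation}
So $f_k$ has a pole of order exactly $k$ at $\infty$, and $\psi\mapsto[\psi]$ is injective. From $[\tau\psi]=f[\psi]^{(1)}$ we get $[\tau^k\phi_a]=f_k\ul a$, and therefore
\begin{equation}\label{linear}
[\psi\phi_a]=\ul a\,[\psi]\qquad(\psi\in\C[\tau],\ a\in A).
\end{equation}

\begin{lemma}\label{field}
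The ring $\KK$ is a field, and so it contains $\C(X)$. The elements fixed by the twist are the $\ul x$ with $x\in K$.
\end{lemma}
\begin{proof}
Up to a scalar, a nonzero element is $s_0+s_1$ with $0\neq s_0\in\overline{\F}_q\otimes K$ and $\|s_1\|<1$. The ring $\overline{\F}_q\otimes K$ is a field, since $X$ is geometrically irreducible, and its nonzero elements have norm $1$. A geometric series then inverts $s_0+s_1$. The coordinates of a fixed element lie in $\F_q$ and tend to $0$, so almost all of them vanish.
\end{proof}

The next lemma is known \cite[Lemma 3.6 and Rmk.~3.10]{ANT17}; we include its proof.

\begin{lemma}\label{eigen}
If $w\in\KK$ satisfies $\phi_a(w)=\ul aw$ for all $a\in A$, then $w^{(1)}=fw$.
\end{lemma}
\begin{proof}
Write $f=p'/p$ with $p=\sum_ic_i\ul{a_i}$ and $p'=\sum_jc'_j\ul{b_j}$ in $\C\otimes A$. By \eqref{linear}, the map $[\,\cdot\,]$ sends both $\sum_ic_i\tau\phi_{a_i}$ and $\sum_jc'_j\phi_{b_j}$ to $pf=p'$, so these two operators are equal. Applying them to $w$ gives $pw^{(1)}=p'w$.
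\end{proof}

\begin{Def}
Let $\res:\KK\to\C$ be the continuous $\C$-linear form such that $\res(s)=\Res_\infty(s\nu)$ for all $s\in\C\otimes K$.
\end{Def}

The numbers $\Res_\infty(\ul x\nu)$, for $x\in K$, lie in $\F_q$ and are not all zero. Hence $\res$ is well defined and nonzero, and it satisfies $\res(s^{(1)})=\res(s)^q$.

\begin{lemma}\label{test}
Let $s\in\KK$.
\begin{enumerate}
\item[(a)] $s=0$ if and only if $\res(\ul xs)=0$ for all $x\in K$.
\item[(b)] $s\in\T$ if and only if $\res(\ul xs)=0$ for all $x\in J^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By linearity and continuity, the condition says that $\res$ vanishes on $s\KK$. If $s\neq0$, then $s\KK=\KK$.

(b) By the residue theorem $\Res_\infty$ vanishes on $\Omega$, so the condition is necessary. For the converse, suppose first that it holds for $s=\ul y$ with $y\in K\setminus A$. Then $\Res_\infty$ vanishes on $(A+yA)\Omega$, which contains $\mathfrak p^{-1}\Omega$ for some maximal ideal $\mathfrak p$. This contradicts the residue theorem, because the residue at $\mathfrak p$ of a form in $\mathfrak p^{-1}\Omega$ can be any element of $A/\mathfrak p$, including one of nonzero trace.

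Now take any $s\notin\T$. After subtracting an element of $\T$, we have $s=\sum_ic_i\ul{y_i}\neq0$ with the $y_i$ linearly independent modulo $A$. Let $c_1,\dots,c_n$ be the coordinates of largest absolute value. By the previous paragraph, the $\F_q$-linear forms $x\mapsto\res(\ul{xy_i})$ on $J^{-1}$, for $1\leq i\leq n$, are independent. So they take the values $1,0,\dots,0$ at some $x\in J^{-1}$, and then $|\res(\ul xs)|=|c_1|\neq0$.
\end{proof}

\section{Euclidean division, residues and lattice sums}\label{division}

In this section we prove the two equalities in \eqref{key}. Fix $x\in K$, write $x=b/a$ with $a,b\in A$ and $d:=\deg a\geq1$, and divide on the right in $\C[\tau]$:
\begin{equation}\label{div}
\tau\phi_b=Q\phi_a+R,\qquad\deg_\tau R<d.
\end{equation}
The constant terms satisfy $aQ_0+R_0=0$. We evaluate \eqref{div} first on the curve and then at the $a$-torsion points.

\subsection{The residue}

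Consider the $H$-rational divisor of degree $g$
\[D:=J+\Xi+(2g-d_J-1)\infty-V.\]
A nonzero function $h$ lies in $H^0(X_{\C},D)$ exactly when $\Div(h\nu)\geq V-\Xi-\infty$.

\begin{lemma}\label{geometric}
For every $h\in H^0(X_{\C},D)$ we have $\res(\ul xfh)=Q_0\Res_\infty(h\nu)$.
\end{lemma}
\begin{proof}
By \eqref{divfk}, the differential $f_kh\nu$ has a pole of order at most $k+1$ at $\infty$. If $k\geq1$ it has no other pole, so its residue at $\infty$ is zero. The case $k=1$ also shows that $fh\in\C\otimes J^{-1}$, whence $\res(\ul xfh)=\Res_\infty(\ul xfh\nu)$.

By \eqref{linear}, applying $[\,\cdot\,]$ to \eqref{div} gives $\ul bf=\ul a[Q]+[R]$. Therefore
\[\ul xfh\nu=Q_0\,h\nu+\sum_{k\geq1}Q_k\,f_kh\nu+\sum_{k<d}R_k\,\frac{f_kh\nu}{\ul a}.\]
The terms of the first sum have no residue at $\infty$. Those of the second are regular at $\infty$, where $\ul a$ has a pole of order $d\geq k+1$.
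\end{proof}

\begin{cor}\label{h}
The space $H^0(X_{\C},D)$ is a line, spanned by a function $h\in H(X)$ with $\Res_\infty(h\nu)=1$. Part (i) of Theorem \ref{A} holds with this $h$.
\end{cor}
\begin{proof}
Since $x$ is arbitrary, Lemmas \ref{geometric} and \ref{test}(a) show that the linear form $h\mapsto\Res_\infty(h\nu)$ is injective on $H^0(X_{\C},D)$. On the other hand, $H^0(X_H,D)\neq0$ by Riemann--Roch. This proves the first statement.

The differential $h\nu$ has a simple pole of residue $1$ at $\infty$, so $\sgn(h)=1$ by the choice of $\nu$. Finally, $\Div(h)+D$ is the only effective divisor equivalent to $D$. The twist is bijective on the divisors of $X_{\C}$, so $V_*$ exists and is determined by $V_*^{(1)}=\Div(h)+D$.
\end{proof}

From now on $h$ denotes this function.

\subsection{The lattice sum}

\begin{lemma}\label{analytic}
We have $\displaystyle\sum_{\lambda\in\Lambda\setminus\{0\}}\frac{\exp(\lambda x)^q}{\lambda}=Q_0$.
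\end{lemma}
\begin{proof}
The numerators are bounded, so the terms tend to $0$ and can be grouped freely. The map $\lambda\mapsto t:=\exp(\lambda/a)$ identifies $\Lambda/a\Lambda$ with the set $\phi[a]$ of the $q^d$ roots of $\phi_a(z)$. By \eqref{div}, $\exp(\lambda x)^q=\phi_b(t)^q=R(t)$, which is $0$ if $t=0$. By \eqref{cot}, the sum of $1/\lambda$ over the class corresponding to $t\neq0$ is $1/(at)$. Hence
\begin{equation}\label{trace}
\sum_{\lambda\in\Lambda\setminus\{0\}}\frac{\exp(\lambda x)^q}{\lambda}=\frac1a\sum_{t\in\phi[a]\setminus\{0\}}P(t),\qquad\text{where }P(z):=\frac{R(z)}{z}.
\end{equation}
The polynomial $P$ has degree less than $q^d-1$, and $\phi_a(z)$ has derivative $a$. Comparing the coefficients of $z^{q^d-1}$ in Lagrange's formula
\[P(z)=\sum_{t\in\phi[a]}P(t)\frac{\phi_a(z)}{a(z-t)}\]
gives $\sum_{t\in\phi[a]}P(t)=0$. So \eqref{trace} equals $-P(0)/a=-R_0/a=Q_0$.
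\end{proof}

\section{The module of special functions}\label{special}

We now divide \eqref{key} by the zeta function. Set $\zeta:=\rho^{-1}\zeta_I=\sum_{y\in I\setminus\{0\}}(\rho y)^{-1}\ul y$.

\begin{teo}\label{main}
We have $\zeta\neq0$ and $\Sf(\phi)=\{\ul y\,h/\zeta\mid y\in IJ\}$.
\end{teo}
\begin{proof}
The map $x\mapsto\exp(\rho x)^q$ is $\F_q$-linear and bounded on $K$. So there is a continuous $\C$-linear form $\varepsilon$ on $\KK$ with $\varepsilon(\ul x)=\exp(\rho x)^q$. The sum in Lemma \ref{analytic} is $\varepsilon(\ul x\zeta)$. Together with Lemma \ref{geometric}, this gives
\[\varepsilon(s\zeta)=\res(sfh)\]
for all $s=\ul x$, and then for all $s\in\KK$ by linearity and continuity. Since $fh\neq0$, it follows that $\zeta\neq0$.

Define $\omega\in\KK^\times$ by $\omega^{(1)}=fh/\zeta$. Taking $s=\ul x/\zeta$ and extracting $q$-th roots, we obtain
\begin{equation}\label{values}
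\res(\ul x\,\omega)=\exp(\rho x)\qquad\text{for all }x\in K.
\end{equation}
For $a\in A$ and $x\in K$, it follows that
\[\res\big(\ul x\,\phi_a(\omega)\big)=\phi_a(\exp(\rho x))=\exp(\rho ax)=\res(\ul x\,\ul a\,\omega).\]
Thus $\phi_a(\omega)=\ul a\omega$ by Lemma \ref{test}(a). Lemma \ref{eigen} gives $\omega^{(1)}=f\omega$, that is, $\omega=h/\zeta$.

If $w\in\Sf(\phi)$, then $w/\omega$ is fixed by the twist, again by Lemma \ref{eigen}. So $w=\ul y\omega$ with $y\in K$, by Lemma \ref{field}. Conversely, every $\ul y\omega$ satisfies the equations defining $\Sf(\phi)$. By Lemma \ref{test}(b) and \eqref{values},
\[\ul y\omega\in\T\iff\exp(\rho yJ^{-1})=0\iff yJ^{-1}\subseteq I\iff y\in IJ.\qedhere\]
\end{proof}

This proves part (ii) of Theorem \ref{A}. The product formula \cite[Thm.~C]{Fer22} follows as well.

\begin{cor}\label{product}
The quotient $f_*:=\zeta^{(-1)}/\zeta$ is a rational function of sign $1$ with divisor $V_*-V_*^{(1)}+\Xi-\infty$. If $a_I$ is a nonzero element of $I$ of least degree, then
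\[\zeta_I=-(a_I^{-1}\otimes a_I)\prod_{i\geq0}\left((\rho a_I)^{1-q}f_*^{(1)}\right)^{(i)}.\]
\end{cor}
\begin{proof}
From $\zeta=h/\omega$ we get $f_*^{(1)}=fh/h^{(1)}$, which gives the sign and the divisor. Put $z:=-(a_I\otimes a_I^{-1})\zeta_I$. The $q-1$ terms of least degree contribute $1$ to $z$, so $\|z-1\|<1$ and $z^{(n)}\to1$. Hence $z=\prod_{i\geq0}(z/z^{(1)})^{(i)}$, and $z/z^{(1)}=(\rho a_I)^{1-q}f_*^{(1)}$.
\end{proof}

\section{Reduction of the Drinfeld divisors}\label{reduction}

It remains to match $V$ and $V_*$ with the ideal classes that label them in \cite{Fer22}. We work in the subfield $K_\infty\hat\otimes K=K((u))$ of $\KK$, which contains $K_\infty(X)$ and $\zeta_I$. Its elements are the Laurent series $s=\sum_nu^n\otimes y_n$. We write $\lc(s)\in K$ for the first nonzero coefficient, and set $\lc(0):=0$.

The closure of an effective divisor $E$ of $X_{K_\infty}$ in $X\times\Spec\F_q[[u]]$ is a relative Cartier divisor $\mathcal E$, and $\red(E)$ is its special fiber. The additive extension of $\red$ preserves linear equivalence \cite[\S20.3]{Ful98}. It fixes the divisors defined over $\F_q$ and sends $\Xi$ to $\infty$. On the affine scheme $\Spec(\F_q[[u]]\otimes A)$, the sections of $\mathcal O(\mathcal E)$ surject onto those of its restriction to the special fiber. In other words,
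\begin{equation}\label{lc}
\lc\big(H^0(X_{K_\infty}\setminus\{\infty\},E)\big)=H^0(X\setminus\{\infty\},\red(E)).
\end{equation}

\begin{prop}\label{labels}
Part (iii) of Theorem \ref{A} holds.
\end{prop}
\begin{proof}
Write $w:=h/\zeta_I=\omega/\rho=\sum_nu^n\otimes y_n$. By Theorem \ref{main}, an element $y\in K$ satisfies $yy_n\in A$ for all $n$ exactly when $y\in IJ$. So the $y_n$ generate the fractional ideal $(IJ)^{-1}$.

Let $M:=H^0(X_{K_\infty}\setminus\{\infty\},V)$. It is spanned by the $f_k$: for large $n$, the space $H^0(X_{K_\infty},V+n\infty)$ has dimension $n+1$ and contains $f_0,\dots,f_n$. We have $f_kw=\rho^{q^k-1}w^{(k)}$, and the scalar lies in $K_\infty$ because $f_kw/w^{(k)}\in K((u))$. Thus $N:=Mw$ is the $K_\infty$-span of the $w^{(k)}$, $k\geq0$. In particular, $N$ is stable under the twist, and its elements have coefficients in $(IJ)^{-1}$. By \eqref{lc},
\[B:=\lc(N)=\lc(w)\,H^0(X\setminus\{\infty\},\red(V))\]
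is a fractional ideal contained in $(IJ)^{-1}$.

The closure $\overline N$ of $N$ in $K((u))$ is a $K_\infty$-subspace with $\lc(\overline N)=B$. It contains $\ul y$ for every $y\in B$: there is $s\in N$ with $\|s-\ul y\|<1$, and then $s^{(k)}\to\ul y$. Subtracting the terms of $w$ one at a time, we therefore stay in $\overline N$ and find that every $y_n$ lies in $B$. Hence $B=(IJ)^{-1}$. This means that $\red(V)-\Div(\lc(w))$ equals $I+J$ away from $\infty$, and comparing degrees gives
\[\red(V)\sim I+J+(g-d_I-d_J)\infty.\]

The relation $V_*-V_*^{(1)}\sim\infty-\Xi$ comes from Corollary \ref{product}. It shows that $V_*$ is equivalent to the $H$-rational divisor
\[D+\infty-\Xi=J+(2g-d_J)\infty-V.\]
Since $h^0(V_*)=h^0(D)=1$ and $H^0$ commutes with field extensions, $V_*$ is $H$-rational and the equivalence holds over $H$. Reducing it gives $\red(V_*)\sim(g+d_I)\infty-I$.
\end{proof}

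\begin{oss}
Among the effective divisors $E$ of degree $g$ on $X_{K_\infty}$, each of $V$ and $V_*$ is determined by the classes of $E-E^{(1)}$ and $\red(E)$. Indeed, the difference of two solutions is a point of the Jacobian fixed by the twist. It is thus defined over $\F_q$ and equal to its own reduction, which is zero. Moreover $h^0(V_*)=1$, and $h^0(V)=1$ by Riemann--Roch, since Corollary \ref{h} shows that no nonzero regular differential vanishes on $V$.
\end{oss}

\end{document}
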